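\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Dom}{Dom}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title[Weighted degrees and random orbits]{Height growth in random orbits: A short proof by weighted degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hindes showed that the degrees of random left and right compositions of dominant rational maps on $\PP^N$ almost surely grow at a common exponential rate, and that this rate bounds the growth of heights in orbits. We obtain both statements from one submultiplicative function, the degree of a map plus a small multiple of its height. The proof needs no degree independence hypothesis and allows infinite sets of maps.
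\end{abstract}

\maketitle

\section{Introduction}

Fix $N\geq1$, a set $S$ of dominant rational self-maps of $\PP^N$ defined over $\Qbar$, and a discrete probability measure $\nu$ on $S$. Draw a sequence $\gamma=(\theta_1,\theta_2,\dots)$ from $\Phi_S=S^{\mathbb N}$ according to the product measure $\bar\nu$. Its \emph{left} and \emph{right iterates} are
\[
\gamma_n^-:=\theta_n\circ\dots\circ\theta_1\qquad\text{and}\qquad\gamma_n^+:=\theta_1\circ\dots\circ\theta_n .
\]
The problem is to compare the growth of the absolute logarithmic Weil heights $h(\gamma_n^\pm(P))$ with that of the degrees $\deg(\gamma_n^\pm)$. The initial point $P$ ranges over the following set.

\begin{definition}\label{def:points}
Write $I_f$ for the indeterminacy locus of a rational map $f$. Then $\PP^N(\Qbar)_S$ consists of the algebraic points that lie outside $I_f$ for every finite composition $f$ of elements of $S$.
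\end{definition}

The basic comparison is due to Hindes \cite[Theorem 1.1]{Hindes}. We give a short proof of it in the following stronger form. Here $h(\phi)\geq0$ is the height of the coefficients of $\phi$ written in lowest terms; see Section \ref{sec:rational} for the normalization.

\begin{theorem}\label{thm:main}
Let $S$ and $\nu$ be as above.
\begin{enumerate}
\item[\textup{(1)}] Suppose that $\EE_\nu[\log\deg(\phi)]<\infty$. Then there is a constant $\delta_{S,\nu}$ such that $\bar\nu$-almost every $\gamma$ satisfies
\[
\lim_{n\to\infty}\deg(\gamma_n^-)^{1/n}=\delta_{S,\nu}=\lim_{n\to\infty}\deg(\gamma_n^+)^{1/n}.
\]
\item[\textup{(2)}] Suppose that $S$ is finite, or more generally that $\EE_\nu[\log(\deg(\phi)+h(\phi))]<\infty$. Then for $\bar\nu$-almost every $\gamma$ and every $\eta>0$ there is a constant $C_{\gamma,\eta}$ with
\[
h(\gamma_n^\pm(P))\leq C_{\gamma,\eta}\,(\delta_{S,\nu}+\eta)^n\,(h(P)+1)
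\]
for all $n\geq1$ and all algebraic points $P\notin I_{\gamma_n^\pm}$. In particular, $\bar\nu$-almost every $\gamma$ satisfies
\[
\limsup_{n\to\infty}h(\gamma_n^\pm(P))^{1/n}\leq\delta_{S,\nu}\qquad\text{for all }P\in\PP^N(\Qbar)_S.
\]
\end{enumerate}
\end{theorem}

The theorem in \cite{Hindes} consists of (1) and the last assertion of (2), the latter for sets $S$ that are finite and \emph{degree independent}, meaning that no composition of elements of $S$ has degree one. Its proof builds on \cite[Theorems 1.3 and 1.8]{HindesLeft} for left iteration and on \cite[Proposition 12]{SilvermanPN} for a single map. There, (1) is deduced from Kingman's subadditive ergodic theorem, and (2) takes a second and longer argument. A height inequality is iterated along blocks of $k$ maps, the errors are summed using degree independence, Birkhoff's theorem is applied to the $k$-fold shift, and the incomplete block is treated separately for each direction of iteration.

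We do not need this second argument. Instead we perturb the degree to
\[
\deg_\epsilon(f):=\inf_F\big(\deg(F)+\epsilon\,h(F)\big),
\]
where $F$ runs over all tuples of forms representing $f$, with common factors allowed. This function is submultiplicative, so the limit theorem that gives (1) applies to it unchanged. For $\epsilon>0$ it also bounds the heights of the values of $f$. Thus (1) is the case $\epsilon=0$, and (2) follows on letting $\epsilon\to0$, which amounts to interchanging two infima.

If Kingman's theorem is quoted, as it is in \cite{Hindes}, then Section \ref{sec:rational} is the whole proof. So that nothing is hidden in that citation, Section \ref{sec:notation} proves the case we use from the strong law of large numbers and Kolmogorov's zero-one law. The only arithmetic input is the product formula.

Since we estimate maps and evaluate only once, the intermediate points of an orbit play no role. This matters for the set in Definition \ref{def:points}, which need not be stable under $S$.

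\begin{example}\label{eg:unstable}
Let $S=\{f\}$ with $f=[y^2z^2:x^2z^2:x^2y^2]$. Then $f^2=[x^4:y^4:z^4]$, so $S$ is degree independent and every iterate of $f$ is defined away from the three coordinate points. Hence $P=[0:1:2]$ belongs to $\PP^2(\Qbar)_S$, although $f(P)=[1:0:0]$ lies in $I_f$. Iterating a pointwise height inequality, as in \cite[\S3]{Hindes}, tacitly assumes that this does not happen; in \cite{HindesLeft} such points are excluded by definition. Our proof covers them.
\end{example}

\begin{remark}
For a single map on a smooth projective variety, the uniform bound in (2) for points with a well-defined forward orbit was stated by Kawaguchi and Silverman \cite{KS} and proved by Matsuzawa \cite{Matsuzawa}. The closest precedent for our method is Song's later proof \cite{Song} that the dynamical degree bounds height growth. Song uses an Arakelov-theoretic degree of a map, introduced in \cite{DGHLS}, shows that it is submultiplicative up to a constant, and compares it with the usual degree by twisting a metric. Hu and Song \cite{HuSong} have sharpened the resulting bound for one map. One may view $\deg_\epsilon$ as an elementary substitute on $\PP^N$, with $\epsilon$ in the role of the twist. Heights of polynomial formulas under composition are also used by Cantat and Cornulier \cite[\S3]{CC}, and the interchange of infima is the standard argument for the upper semicontinuity of a top Lyapunov exponent.
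\end{remark}

\section{Notation and a tool from probability}\label{sec:notation}

We use the following notation.
\begin{align*}
\Dom(\PP^N)\quad&\text{the monoid of dominant rational self-maps of $\PP^N$ over $\Qbar$.}\\
\EE\quad&\text{expectation with respect to $\bar\nu$.}\\
\mathbf 1_B\quad&\text{the indicator function of an event $B\subseteq\Phi_S$.}
\end{align*}
The set $\Dom(\PP^N)$ is countable, so any function of finitely many $\theta_i$ is measurable.

The next lemma is a special case of Kingman's theorem \cite{Kingman}, and we claim no novelty for it. The lower bound uses the greedy covering argument of Katznelson--Weiss \cite{KW} and Steele \cite{Steele}, in a form close to Karlsson's adaptation \cite{Karlsson} of a lemma of F.~Riesz.

\begin{lemma}\label{lem:limit}
Let $\ell:\Dom(\PP^N)\to[0,\infty)$ satisfy $\ell(f\circ g)\leq\ell(f)+\ell(g)$ and $\EE_\nu[\ell(\phi)]<\infty$. Then almost surely
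\[
\lim_{n\to\infty}\frac{\ell(\gamma_n^-)}{n}=\lim_{n\to\infty}\frac{\ell(\gamma_n^+)}{n}=\lambda(\ell):=\inf_{k\geq1}\frac{\EE[\ell(\gamma_k^+)]}{k}.
\]
\end{lemma}

\begin{proof}
Fix a direction. For $i<j$, let $\ell_{i,j}$ be the value of $\ell$ on the composition of $\theta_{i+1},\dots,\theta_j$ in that direction, so that $\ell_{i,n}\leq\ell_{i,j}+\ell_{j,n}$ for $i<j<n$. Put $X_i=\ell(\theta_i)$, $m_k=\EE[\ell_{0,k}]\leq km_1$ and $\lambda=\lambda(\ell)$. Reversing $(\theta_1,\dots,\theta_k)$ preserves its distribution, so $\lambda=\inf_k m_k/k$ in either direction.

\emph{Upper bound.} Fix $k$ and let $q=\lfloor n/k\rfloor$. Then
\[
\ell_{0,n}\leq\sum_{j=1}^q\ell_{(j-1)k,\,jk}+\Big(\sum_{i=1}^nX_i-\sum_{i=1}^{qk}X_i\Big).
\]
By the strong law of large numbers, applied to each of the three sums, the right side is almost surely $nm_k/k+o(n)$. Hence $\limsup\ell_{0,n}/n\leq\lambda$ almost surely.

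\emph{Lower bound.} We may assume that $\lambda>0$. Fix $0<a<\lambda$, and let $B_{i,n}$ be the event that $\ell_{i,j}>a(j-i)$ for all $j$ with $i<j\leq n$. Move from $0$ to $n$ as follows. At a position $i<n$, step to $i+1$ if $B_{i,n}$ occurs; otherwise jump to the least $j\in(i,n]$ with $\ell_{i,j}\leq a(j-i)$. Subadditivity along this path gives
\[
\ell_{0,n}\leq an+\sum_{i=0}^{n-1}X_{i+1}\mathbf 1_{B_{i,n}},
\qquad\text{and so}\qquad
\lambda\leq\frac{m_n}{n}\leq a+\frac1n\sum_{r=1}^n\EE[X_1\mathbf 1_{B_{0,r}}].
\]
The events $B_{0,r}$ decrease to $B=\{\ell_{0,j}>aj\text{ for all }j\geq1\}$, so the last average tends to $\EE[X_1\mathbf 1_B]$. Since $a<\lambda$, we must have $\bar\nu(B)>0$.

Now let $A_i$ be the event that $\liminf_n\ell_{i,n}/n\geq a$. By shift invariance, all the $A_i$ have the same probability, and this is positive because $B\subseteq A_0$. Also $A_i\subseteq A_{i+1}$, because $\ell_{i,n}\leq X_{i+1}+\ell_{i+1,n}$. As $A_i$ depends only on $\theta_{i+1},\theta_{i+2},\dots$, the union of the $A_i$ is a tail event of probability $\bar\nu(A_0)>0$. Kolmogorov's zero-one law gives $\bar\nu(A_0)=1$. Letting $a$ increase to $\lambda$ along a sequence finishes the proof.
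\end{proof}

\section{Rational maps: weighted degrees and height bounds}\label{sec:rational}

A \emph{lift} of $f\in\Dom(\PP^N)$ is a tuple $F=(F_0,\dots,F_N)$ of forms in $\Qbar[x_0,\dots,x_N]$, of a common degree $\deg(F)$, such that $f=[F_0:\dots:F_N]$. There is a lift $F^{\mathrm{red}}$ with no common factor, unique up to a scalar. Its degree is $\deg(f)\geq1$, its zero locus is $I_f$, and every lift is $RF^{\mathrm{red}}$ for some nonzero form $R$. If $F$ and $G$ lift $f$ and $g$, then $F\circ G$ lifts $f\circ g$; it is nonzero because $g$ is dominant.

Let $G=(G_0,\dots,G_N)$ be any nonzero tuple of polynomials, not necessarily homogeneous, over a number field $K$. For each place $v$ of $K$, let $|\cdot|_v$ extend the usual real or $p$-adic absolute value on $\mathbb Q$. Let $\|G_i\|_v$ be the \emph{sum} of the absolute values of the coefficients of $G_i$ if $v$ is archimedean, and their maximum otherwise. Set
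\[
\|G\|_v:=\max_i\|G_i\|_v\qquad\text{and}\qquad h(G):=\sum_v\frac{[K_v:\mathbb Q_v]}{[K:\mathbb Q]}\log\|G\|_v .
\]
This does not depend on $K$, and by the product formula it is unchanged by scaling $G$. We put $h(f):=h(F^{\mathrm{red}})$. If the coefficients of some monomial in $G_0,\dots,G_N$ are not all zero, they are the coordinates of a point $Q$, and comparing place by place gives
\begin{equation}\label{eq:coefficient}
0\leq h(Q)\leq h(G).
\end{equation}
Each norm $\|\cdot\|_v$ on polynomials is submultiplicative, and it is ultrametric when $v$ is finite. So if $F$ is a tuple of forms of degree $\deg(F)$, then $\|F\circ G\|_v\leq\|F\|_v\|G\|_v^{\deg(F)}$. When $F\circ G\neq0$, summing over $v$ gives the familiar estimate
\begin{equation}\label{eq:composition}
h(F\circ G)\leq\deg(F)\,h(G)+h(F).
\end{equation}

\begin{definition}
For $0\leq\epsilon\leq1$, the \emph{weighted degree} $\deg_\epsilon(f)$ of $f\in\Dom(\PP^N)$ is the infimum of $\deg(F)+\epsilon\,h(F)$ over all lifts $F$ of $f$.
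\end{definition}

Since heights are nonnegative, we have
\begin{equation}\label{eq:sandwich}
1\leq\deg(f)\leq\deg_\epsilon(f)\leq\deg(f)+\epsilon\,h(f).
\end{equation}
The other two properties we need come from \eqref{eq:composition}, taking for $G$ first a lift and then a translation.

\begin{lemma}\label{lem:weighted}
Let $f,g\in\Dom(\PP^N)$ and $0\leq\epsilon\leq1$.
\begin{enumerate}
\item[\textup{(1)}] $\deg_\epsilon(f\circ g)\leq\deg_\epsilon(f)\deg_\epsilon(g)$.
\item[\textup{(2)}] $\epsilon\,h(f(P))\leq\deg_\epsilon(f)\,(h(P)+1)$ for all algebraic points $P\notin I_f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ and $G$ be any lifts of $f$ and $g$, and put $w=\deg(G)+\epsilon\,h(G)\geq1$. By \eqref{eq:composition},
\[
\deg(F\circ G)+\epsilon\,h(F\circ G)\leq\deg(F)\,w+\epsilon\,h(F)\leq\big(\deg(F)+\epsilon\,h(F)\big)\,w .
\]
Taking infima over $F$ and $G$ proves (1).

For (2), choose a coordinate vector $p$ for $P$ with one entry equal to $1$. Then the tuple $p+x=(p_0+x_0,\dots,p_N+x_N)$ has height at most $h(P)+\log2$. Write $F=RF^{\mathrm{red}}$, and let $cx^\alpha$ be a nonzero term of least total degree in $R(p+x)$. The coefficient of $x^\alpha$ in $F(p+x)=R(p+x)F^{\mathrm{red}}(p+x)$ is $cF^{\mathrm{red}}(p)$. As $P\notin I_f$, this is a coordinate vector for $f(P)$. Hence \eqref{eq:coefficient} and \eqref{eq:composition} give
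\[
h(f(P))\leq h\big(F(p+x)\big)\leq\deg(F)\,(h(P)+\log2)+h(F).
\]
Therefore $\epsilon\,h(f(P))\leq(\deg(F)+\epsilon\,h(F))(h(P)+1)$, and we take the infimum over $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The function $\ell_\epsilon:=\log\deg_\epsilon$ is nonnegative by \eqref{eq:sandwich} and subadditive by Lemma \ref{lem:weighted}(1). Statement (1) is Lemma \ref{lem:limit} for $\ell_0=\log\deg$, with $\delta_{S,\nu}:=\exp\lambda(\ell_0)$.

For statement (2), let $\epsilon$ run through $1,\frac12,\frac13,\dots$. By \eqref{eq:sandwich} and the hypothesis, $\EE_\nu[\ell_\epsilon(\phi)]<\infty$. So for each $k$ the random variables $\ell_\epsilon(\gamma_k^+)$ are integrable, and by \eqref{eq:sandwich} they decrease to $\ell_0(\gamma_k^+)$ as $\epsilon\to0$. Dominated convergence now gives
\[
\inf_\epsilon\lambda(\ell_\epsilon)=\inf_{k}\,\inf_\epsilon\frac{\EE[\ell_\epsilon(\gamma_k^+)]}{k}=\inf_k\frac{\EE[\ell_0(\gamma_k^+)]}{k}=\log\delta_{S,\nu}.
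\]
Almost every $\gamma$ satisfies the conclusion of Lemma \ref{lem:limit} for all of these countably many $\ell_\epsilon$. Fix such a $\gamma$. Given $\eta>0$, choose $\epsilon$ with $\exp\lambda(\ell_\epsilon)<\delta_{S,\nu}+\eta$. Then there is a constant $C$ with $\deg_\epsilon(\gamma_n^\pm)\leq C(\delta_{S,\nu}+\eta)^n$ for all $n$, and Lemma \ref{lem:weighted}(2) gives the uniform bound with $C_{\gamma,\eta}=C/\epsilon$. For $P\in\PP^N(\Qbar)_S$ this bound applies to every $n$. Taking $n$th roots and letting $\eta\to0$ gives the last assertion.
\end{proof}

We close with two remarks on the sharpness of statement (2).

\begin{remark}
The moment condition cannot be omitted. Take $S=\{x^2+c:c\in\mathbb Z_{\geq1}\}$ on $\PP^1$, so that $\delta_{S,\nu}=2$ and $h(x^2+c)=\log(1+c)$. If $\theta_n=x^2+c_n$, then $\gamma_n^\pm(0)$ is an integer that is at least $c_n$. When the moment condition fails, $\sum_n\bar\nu(\log c_n>A^n)$ diverges for every $A>1$. The second Borel--Cantelli lemma then gives $\limsup h(\gamma_n^\pm(0))^{1/n}=\infty$ almost surely.
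\end{remark}

\begin{remark}
The rate $\delta_{S,\nu}$ is attained for morphisms \cite[Theorem 1.2]{Hindes}, and the telescoping argument given there can be condensed as follows. Let $S$ be a finite set of morphisms of degree at least two. By \cite[Theorem 3.11]{SilvDyn} there is a constant $b$ with $|h(\phi(P))-\deg(\phi)h(P)|\leq b$ for all $\phi\in S$ and all $P$. Thus each $\phi$ satisfies
\[
h(\phi(P))-b\geq\deg(\phi)\,(h(P)-b)\qquad\text{and}\qquad h(\phi(P))+b\leq\deg(\phi)\,(h(P)+b).
\]
Iterating these inequalities, we find for all $\gamma$ and all $P$ with $h(P)>b$ that
\[
\log h(\gamma_n^\pm(P))=\sum_{i=1}^n\log\deg(\theta_i)+O_{S,P}(1).
\]
The sum is $\log\deg(\gamma_n^\pm)$. So the strong law gives $h(\gamma_n^\pm(P))^{1/n}\to\delta_{S,\nu}=\prod_{\phi\in S}\deg(\phi)^{\nu(\phi)}$ almost surely, and the law of the iterated logarithm for the sum passes to $\log h(\gamma_n^\pm(P))$ in the same way.
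\end{remark}

\end{document}
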